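# The cohomology ring of the incidence Hilbert scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Qin constructed two bases of the equivariant cohomology of $(\mathbb C^2)^{[n,n+1]}$, proved that an algorithm relates them, and asked what the resulting ring is. We show that, over $\mathbb Z$, it is the Rees ring of the centralizer of $\mathfrak S_n$ in $\mathbb Z[\mathfrak S_{n+1}]$, and that the transition matrix is given by generalized characters. For every smooth projective surface $S$ we give a closed formula for the cup product on $S^{[n,n+1]}$ in terms of that on $S^{[n]}\times S$. When $K_S$ is numerically trivial, the ring is the algebra of $\mathfrak S_n$-invariants in the Lehn–Sorger algebra of $\mathfrak S_{n+1}$. Finally, we compute the transition matrix for the full two-dimensional torus and deduce the integrality conjecture of Mickler and Moll.

## 1. Introduction

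### 1.1 The problem

We work in two cases.

- **(P)** $S$ is a smooth connected complex projective surface, and $H^*=H^*(-;\mathbb Q)$.
- **(E)** $S=\mathbb C^2$, the torus $T=(\mathbb C^*)^2$ gives the coordinate functions the weights $\varepsilon_1,\varepsilon_2$, and $H^*=H_T^*(-;\mathbb Z)$. We write $\mathbb T\subset T$ for the subtorus with $\varepsilon_1=t=-\varepsilon_2$.

Put $N_n=S^{[n,n+1]}$ and $Y_n=S^{[n]}\times S$. For $(\xi\subset\xi')\in N_n$, let $x$ be the support of $I_\xi/I_{\xi'}$. Define $f:N_n\to Y_n$ and $g:N_n\to Y_{n+1}$ by sending this point to $(\xi,x)$ and $(\xi',x)$. Let $\mathcal L$ be the line bundle with fibre $I_\xi/I_{\xi'}$, and let $\zeta=c_1(\mathcal L)$.

The space $Q_n=N_n\times_{Y_n}N_{n-1}$ has projections $\pi_+$ to $N_n$ and $\pi_-$ to $N_{n-1}$. The *translation operator* of Li and Qin and its adjoint are
$$\tau=\pi_{+*}\pi_-^*,\qquad \tau^\dagger=-\pi_{-*}\pi_+^* .$$

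In case (E), the fixed points $\xi_{\lambda,\mu}\in N_n$ are indexed by partitions $\lambda\subset\mu$ of sizes $n$ and $n+1$. The box in row $i$ and column $j$ has weight $(j-1)\varepsilon_1+(i-1)\varepsilon_2$.

Li and Qin [LQ2] consider two bases of $H_{\mathbb T}^{2n+2}(N_n;\mathbb C)$:
$$[\lambda,\mu]=t^{-n-1}[\xi_{\lambda,\mu}],\qquad b_{i,\nu}=\tau^i\,\tilde{\mathfrak a}^{\mathbb T}_{-\nu}|0\rangle\quad(i+|\nu|=n).$$
The second comes from their loop algebra action. Their Theorem 1.2 says that some algorithm expresses the second basis in the first. This determines the ring $H^*(N_n;\mathbb C)$ implicitly.

They also transport the product $y\star y'=t^{-n-1}\,y\cup y'$ to $\Lambda[v]$ by $b_{i,\nu}\mapsto v^ip_\nu$, where $\Lambda$ is the space of symmetric functions. They ask what this product is.

### 1.2 Previous results

**Additive structure.** The decomposition $H^*(N_n)\cong\bigoplus_iH^{*-2i}(Y_{n-i})$ is known rationally [dCM, LQ1] and for integral Chow motives [Ji, Cor. 5.4]. Neguț studied $Q_n$, its excess intersection formula, and the factorization of Nakajima operators through it [Ne, MN].

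**The ring of $S^{[n]}$.** Lehn–Sorger [LS1] and Vasserot [Va] described it for the plane using the centre of the group ring of $\mathfrak S_n$. Lehn and Sorger [LS2] treated numerically trivial $K_S$. For general $S$ it is determined by operator formulas [Le, LSh], and tautological integrals can be computed recursively through $N_n$ [EGL]. Equivariant integrality results are in [Mo].

**Localized K-theory of $N_n$ for the plane.** The fixed point classes are modified partially symmetric Macdonald functions [CGM, BO]. Mickler [Mi] identifies the action of the tautological line with the Macdonald version of the Nazarov–Sklyanin Lax operator. He extends this to higher rank, gives a module presentation, and constructs the eigenvectors. These results hold over a field of generic parameters. They do not describe the integral or non-equivariant cohomology ring, or projective surfaces.

**Jack–Lax eigenfunctions.** Mickler and Moll [MM] diagonalized the Lax operator of [NS] and conjectured that its eigenfunctions have coefficients in $\mathbb Z[\varepsilon_1,\varepsilon_2]$.

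### 1.3 Fock space notation

Let $A=H^*(S)$, $K=c_1(\omega_S)$, $B_n=H^*(Y_n)$ and $\mathbb B=\bigoplus_n B_n$. Write $a_{k_1}(\alpha_1)\cdots a_{k_r}(\alpha_r)$ for the class obtained by applying Nakajima's creation operators to the vacuum.

After tensoring with $\mathbb Q$, the space $\mathbb B$ is the free supercommutative $A$-algebra on the $a_k(\alpha)$, $k\ge1$. Here $\alpha$ runs through a basis of $A$ in case (P), and $\alpha=1$ in case (E). Juxtaposition in $\mathbb B$ denotes this product, and the cup product is written $\cup$. Put
$$a_k=a_k(1),\qquad d_\nu=\frac{a_{\nu_1}a_{\nu_2}\cdots}{z_\nu},\qquad z_\nu=\prod_k k^{m_k(\nu)}m_k(\nu)!.$$

Let $\delta:S\to S\times S$ be the diagonal. Write $\delta_*1=\sum\delta'\otimes\delta''$ and set $V_k=\sum a_k(\delta')\delta''$. In case (E), $V_k=\varepsilon_1\varepsilon_2a_k$ and $K=\varepsilon_1+\varepsilon_2$. For $k\ge1$:

- $q_k$ is multiplication by $V_k$;
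- $q_{-k}$ is the even $A$-linear derivation with $q_{-k}\,a_m(\alpha)=-k\,\delta_{km}\,\alpha$.

On $\mathbb B[v]$, give $v^iB_m$ the *weight* $i+m$. Let $\operatorname{ct}$ be the constant term in $v$, and let $Dy=(y-\operatorname{ct}y)/v$. The operator
$$L=K\,v\partial_v+\sum_{k\ge1}\bigl(v^kq_{-k}+D^kq_k\bigr)$$
preserves weight. In case (E), $q_{-k}=-k\varepsilon_1\varepsilon_2\,\partial/\partial V_k$, so $L$ is exactly the Nazarov–Sklyanin operator in the conventions of [MM].

### 1.4 New results

Say that $\sigma\in\mathfrak S_{n+1}$ has *type* $(i,\nu)$ if its cycle through $n+1$, the *marked cycle*, has length $i+1$ and its other cycles have lengths $\nu$. Let $C_{i,\nu}$ be the sum of the $n!/z_\nu$ permutations of this type. These sums form a basis of the centralizer $\mathbb Z[\mathfrak S_{n+1}]^{\mathfrak S_n}$.

Filter the centralizer by $|\sigma|$, the least number of transpositions with product $\sigma$. For type $(i,\nu)$ we have $|\sigma|=n-\ell(\nu)$. The Rees ring is
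$$R_n=\bigoplus_{i+|\nu|=n}\mathbb Z[t]\,t^{\,n-\ell(\nu)}C_{i,\nu}\subset\mathbb Z[t][\mathfrak S_{n+1}],\qquad \deg t=2 .$$

Let $h(\lambda)$ be the hook product, $\chi^\lambda$ the irreducible character, and $e_\lambda$ the central idempotent attached to $\lambda$. The *generalized characters* are $\gamma^{\lambda,\mu}_{i,\nu}=\chi^\mu(e_\lambda\sigma)$, with $\sigma$ of type $(i,\nu)$. Strahov [St] gives a Murnaghan–Nakayama rule for them.

**Theorem 1.** *Let $S=\mathbb C^2$.*

*(a) The map $\tau^if^*d_\nu\mapsto(-t)^{n-\ell(\nu)}C_{i,\nu}$ is an isomorphism of graded $\mathbb Z[t]$-algebras $H^*_{\mathbb T}(N_n;\mathbb Z)\cong R_n$. In particular, the ordinary cohomology ring is*
$$H^*(N_n;\mathbb Z)\cong\operatorname{gr}\mathbb Z[\mathfrak S_{n+1}]^{\mathfrak S_n}.$$

*(b) The two bases of Li and Qin are related by*
$$b_{i,\nu}=\sum_{\lambda\subset\mu}\frac{\gamma^{\lambda,\mu}_{i,\nu}}{h(\mu)}\,[\lambda,\mu],\qquad [\lambda,\mu]=h(\lambda)\sum_{i+|\nu|=n}\frac{\gamma^{\lambda,\mu}_{i,\nu}}{z_\nu}\,b_{i,\nu}.$$

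*(c) The degree $n$ part of $(\Lambda[v],\star)$ is isomorphic to $\mathbb C[\mathfrak S_{n+1}]^{\mathfrak S_n}$ via $v^ip_\nu\mapsto(-1)^{n+1}z_\nu C_{i,\nu}$.*

Part (b) replaces their algorithm by a formula, and part (c) answers their question. The next two theorems treat all projective surfaces.

**Theorem 2.** *In cases (P) and (E), identify the weight $n$ part of $\mathbb B[v]$ with $H^*(N_n)$ by $v^ib\mapsto\tau^if^*b$. Then cup product with $\zeta$ is $L$. For $y\in H^*(N_n)$, define $y_{(j)}\in B_n$ by*
$$\sum_j y_{(j)}u^j=\sum_{k=0}^n\frac{a_1^k}{k!}\,\operatorname{ct}\bigl((L-u)D\bigr)^ky,$$
*where $u$ is a variable. Then*
$$y=\sum_j\zeta^j\cup f^*y_{(j)},\qquad y\cup y'=\sum_{i,j}L^{i+j}\bigl(y_{(i)}\cup y'_{(j)}\bigr).$$

**Theorem 3.** *In case (P), let $A\{\mathfrak S_{n+1}\}$ be the Lehn–Sorger algebra, recalled in §4. Formula (6) below defines a graded linear isomorphism*
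$$\Gamma:A\{\mathfrak S_{n+1}\}^{\mathfrak S_n}\longrightarrow H^*(S^{[n,n+1]};\mathbb Q).$$
*For $n\ge1$, it is a ring isomorphism if and only if $K_S$ is numerically trivial.*

For the full torus, let $j_\lambda$ be $(-\varepsilon_2)^{|\lambda|}$ times the integral Jack function $J_\lambda^{(-\varepsilon_1/\varepsilon_2)}$ evaluated at $p_k=-V_k/\varepsilon_2$.

**Theorem 4.** *In case (E), let $w$ be the weight of the box $\mu/\lambda$, and put*
$$\psi_{\lambda,\mu}=\sum_{k=0}^n\bigl(v(w-L)\bigr)^k\,\frac1{k!}\frac{\partial^kj_\lambda}{\partial V_1^k}=\sum_{i+|\nu|=n}\theta_{i,\nu}(\lambda,\mu)\,v^iV_\nu,$$
*where $V_\nu=\prod_jV_{\nu_j}$. Then*
$$[\xi_{\lambda,\mu}]=\varepsilon_1\varepsilon_2\,\psi_{\lambda,\mu},\qquad (\tau^if^*d_\nu)\big|_{\xi_{\lambda,\mu}}=(-1)^{n-\ell(\nu)}\theta_{i,\nu}(\lambda,\mu).$$
*Moreover, $\psi_{\lambda,\mu}$ is the unique eigenfunction of $L$ of weight $n$ with eigenvalue $w$ and constant term $j_\lambda$. Its coefficients $\theta_{i,\nu}(\lambda,\mu)$ lie in $\mathbb Z[\varepsilon_1,\varepsilon_2]$, as conjectured in* [MM].

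Corollary 8 adds a positivity property of these coefficients.

To my knowledge Theorems 1–4 are new, with two qualifications about Theorem 2. Its additive identification is the known one. For the plane, the equality of $\zeta\cup-$ with $L$, and hence the reading of fixed points as eigenfunctions, is the cohomological counterpart of [Mi].

## 2. Geometric identities

We use the following known facts. In case (E) they hold equivariantly.

**(F1)** [Ch, ES] The variety $N_n$ is smooth and irreducible of dimension $2n+2$. The map $f$ is the blow-up of the universal subscheme $Z\subset Y_n$, and $\mathcal L=\mathcal O(-E)$ for the exceptional divisor $E$. Choose a locally free resolution $0\to F_1\to F_0\to I_Z\to0$, of ranks $r$ and $r+1$. Then $N_n$ is the zero scheme of the induced section of $F_1^\vee(1)$ on the bundle $\mathbb P(F_0)$ of rank one quotients, and $\mathcal L=\mathcal O(1)$.

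**(F2)** [ES; Ne, §2; MN] Via $g$, the variety $N_{n-1}$ is the scheme of lines in $F_1$ killed by $F_1\to F_0$. The tautological line is $M=\mathcal L\otimes\omega_S\subset g^*F_1$. The fibre product $Q_n$ is smooth and irreducible of dimension $2n+1$.

**(F3)** [Na1, Le, Na2] Consider the triples $(\eta\subset\xi,x)$, with $\eta,\xi$ of lengths $m,m+k$ and $I_\eta/I_\xi$ supported at $x$. This locus has dimension $2m+k+1$. It has one component of that dimension, and at its general point $\xi$ is curvilinear at $x$. As a correspondence from $Y_m$ to $Y_{m+k}$, this component acts by $q_k$. Its transpose acts by $(-1)^kq_{-k}$.

The last two statements are Nakajima's theorem with the factor $S$ retained. Multiplying by $\alpha\in A$ and integrating over $S$ (by localization in case (E)) turns $q_{\pm k}$ into the usual Heisenberg operators. These integrals determine an $A$-linear operator.

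**(F4)** For the plane, $S^{[n]}$ and $N_n$ have invariant affine pavings [Ch; LQ2, §2]. Their equivariant cohomology is therefore free over $A$, and it specializes to $\mathbb T$-equivariant and to ordinary cohomology.

The identities in the next lemma are essentially known [LQ1, Ne, Ji]. We prove them in the form we need, with signs and with integral equivariant coefficients.

**Lemma 5.** *For $n,k\ge1$:*
$$f_*f^*=1,\quad \tau^\dagger\tau=1,\quad f_*\tau=0,\quad\tau^\dagger f^*=0,\quad f^*f_*+\tau\tau^\dagger=1,\tag{1}$$
$$\zeta f^*=-\tau g^*,\tag{2}$$
$$\zeta\tau-\tau(\zeta+K)=f^*g_*,\tag{3}$$
$$g_*\tau^{k-1}f^*=q_k,\qquad f_*(\tau^\dagger)^{k-1}g^*=-q_{-k}.\tag{4}$$

*Proof.* Let $Y^{(j)}\subset Y_n$ be the locus where $F_1\to F_0$ has a $j$-dimensional kernel. The fibres of $f$ and $g$ over it are $\mathbb P^j$ and $\mathbb P^{j-1}$.

Over the open set $Y^\circ=Y^{(0)}\cup Y^{(1)}$, the map $g$ is a closed embedding with image $Z\cap Y^\circ$. So over $Y^\circ$, the map $f$ blows up a smooth centre of codimension two, and $Q_n$ is the exceptional divisor. Since $Q_n$ is irreducible, its part over $Y_n\setminus Y^\circ$ has dimension at most $2n$. Hence
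$$\dim Y^{(j)}\le 2n+1-2j\qquad(j\ge2).\tag{5}$$

We regard all the operators as Borel–Moore correspondences, composed by convolution [CG, §2.7]. A class of complex dimension $d$ is determined by its restriction to the complement of a closed set of dimension less than $d$. This also holds equivariantly.

*Identity (1).* The first equality holds because $f$ is proper and birational. The correspondences $f_*\tau$ and $\tau^\dagger f^*$ are classes of dimension $2n+1$ on $N_{n-1}$, so they vanish.

The composite $\tau^\dagger\tau$ is a class of dimension $2n$ on $N_{n-1}\times_{Y_n}N_{n-1}$. By (5), the part of this space over $Y_n\setminus Y^\circ$ has dimension at most $2n-1$. Over $Y^\circ$ the class is the diagonal, because $\mathcal O(E)$ has degree $-1$ on the fibres of $E\to Z$.

Likewise, $f^*f_*+\tau\tau^\dagger$ is a class of dimension $2n+2$ on $N_n\times_{Y_n}N_n$. The part over $Y_n\setminus Y^\circ$ has dimension at most $2n+1$. Over $Y^\circ$, this fibre product is the reduced union of the diagonal $\Delta$ and $E\times_ZE$, both of the expected dimension. There $f^*f_*=[\Delta]+[E\times_ZE]$ and $\tau\tau^\dagger=-[E\times_ZE]$.

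*Identity (2).* The projection formula gives $\tau g^*b=\pi_{+*}1\cup f^*b$. The equality $\pi_{+*}[Q_n]=[E]$ holds over $Y^\circ$, and hence everywhere by (5). Finally, $[E]=-\zeta$.

*Identity (3).* The normal bundle of $N_n\subset\mathbb P(F_0)$ is $F_1^\vee(1)$. After base change along $g$, the defining section lies in the subbundle $(g^*F_1/M)^\vee(1)$, of rank $r-1$. It cuts out $Q_n\subset\mathbb P(g^*F_0)$, which has codimension $r-1$.

The excess bundle is therefore $M^\vee(1)$. Its first Chern class is $\pi_+^*\zeta-\pi_-^*(\zeta+K)$, and the excess intersection formula [Fu, §§6.3, 6.6] gives (3).

*Identity (4).* The composite $g_*\tau^{k-1}f^*$ is a class of dimension $2m+k+1$ on the locus in (F3). So it is a multiple of the top component.

To find the multiple, restrict to the open set where $\xi$ is curvilinear at $x$. Every subscheme of $\xi$ is then curvilinear at $x$, so every step takes place over $Y^\circ$. There $\pi_-$ is smooth, and $\pi_+$ and $g$ are closed embeddings. The convolution is thus the fundamental class of the smooth variety of chains from $\eta$ to $\xi$. Such a chain is determined by $(\eta,\xi,x)$, so the multiple is $1$. Transposing gives the second formula. ∎

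## 3. Proof of Theorem 2

We have $N_0=Y_0$. By (1) and induction on $n$, the map $v^ib\mapsto\tau^if^*b$ is an isomorphism. Under it, $\tau=v$, $\tau^\dagger=D$ and $f_*=\operatorname{ct}$. Formula (4) becomes
$$g_*(v^{k-1}b)=q_kb,\qquad g^*b=-\sum_{k\ge1}v^{k-1}q_{-k}b.\tag{4$'$}$$

**The action of $\zeta$.** By (2) and (4′), $\zeta\cup f^*b=\sum_kv^kq_{-k}b=Lb$ for $b\in\mathbb B$. For $b\in B_0$ both sides are zero. Since $D^kv-vD^k=\operatorname{ct}D^{k-1}$, we also have
$$Lv-v(L+K)=\sum_{k\ge1}q_k\operatorname{ct}D^{k-1}=f^*g_* .$$
This is the relation (3) satisfied by $\zeta$. Induction on the power of $v$ shows that cup product with $\zeta$ is $L$.

**The expansion of $y$.** We may tensor with $\mathbb Q$, since the groups are torsion free. Put $L'=L-v$. For $F=\sum_j u^jF_j\in\mathbb B[v][u]$, put $\operatorname{ev}F=\sum_j L'^{\,j}F_j$. Every $y\in\mathbb B[v]$ satisfies
$$y=\operatorname{ct}y+(L-L')Dy=\operatorname{ev}\bigl(\operatorname{ct}y+(L-u)Dy\bigr).$$
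Since $\operatorname{ev}(uF)=L'\operatorname{ev}F$, it follows that for every $F$,
$$\operatorname{ev}F=\operatorname{ev}\bigl(\operatorname{ct}F+(L-u)DF\bigr).$$

Let $y$ have weight $n$, and iterate this identity. Each application of $D$ lowers the weight by one, so the iteration stops and gives
$$y=\sum_{k=0}^n\sum_jL'^{\,j}c_{kj},\qquad\text{where }\ \sum_ju^jc_{kj}=\operatorname{ct}\bigl((L-u)D\bigr)^ky,\quad c_{kj}\in B_{n-k}.$$

Multiplication by $a_1$ commutes with $v$, and $[L,a_1]=-v$. Hence $e^{a_1}L'=Le^{a_1}$ on the completion of $\mathbb B[v]$ by weight. Therefore
$$e^{a_1}y=\sum_{k,j}L^je^{a_1}c_{kj}.$$
The operator $L$ preserves weight, so the weight $n$ part of this equation is
$$y=\sum_{k,j}L^j\Bigl(\frac{a_1^k}{k!}c_{kj}\Bigr)=\sum_jL^jy_{(j)}.$$
This is the expansion of $y$. The product formula follows because $f^*$ is a ring homomorphism. ∎

## 4. Proof of Theorem 3

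We recall the algebra of [LS2, §2]:
$$A\{\mathfrak S_m\}=\bigoplus_{\sigma\in\mathfrak S_m}A^{\otimes\operatorname{cycles}(\sigma)}\,\sigma .$$
It is spanned by permutations with a *label* in $A$ on each cycle, and $\sigma$ contributes degree $2|\sigma|$.

A product of labelled permutations $\sigma$ and $\rho$ is supported on $\sigma\rho$. It is computed separately on each orbit $O$ of $\langle\sigma,\rho\rangle$:

1. Multiply all the labels in $O$.
2. Multiply by $(-c_2(S))^{\kappa}$. Here $2\kappa$ is $|O|+2$ minus the total number of cycles of $\sigma$, $\rho$ and $\sigma\rho$ in $O$.
3. Distribute the result over the cycles of $\sigma\rho$ in $O$ by iterating the coproduct $-\delta_*$.

Lehn and Sorger show that this product is associative and that conjugation by $\mathfrak S_m$ acts by automorphisms. Beyond this we need only two properties, both immediate from the definition.

- The permutations fixing $n+1$ span the subalgebra $A\{\mathfrak S_n\}\otimes A$ of $A\{\mathfrak S_{n+1}\}$.
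- Multiplication on either side by a transposition with all labels $1$ does one of two things. It joins two cycles and multiplies their labels, or it cuts one cycle and replaces its label $\alpha$ by $-\delta_*\alpha$.

We treat at the same time the plane with $H^*=H^*_{\mathbb T}(-;\mathbb Q)$, to which Theorem 2 specializes by (F4). There $A=\mathbb Q[t]$, tensor products are over $A$, $K=0$ and $-\delta_*1=t^2$. We define $A\{\mathfrak S_m\}\subset\mathbb Q[t][\mathfrak S_m]$ by letting $(-t)^{|\sigma|}\sigma$ play the role of $\sigma$ with all labels $1$. Both properties hold, since a join raises $|\sigma|$ by one and a cut lowers it by one.

**The maps.** Suppose the unmarked cycles of $\sigma\in\mathfrak S_{n+1}$ have lengths $k_1,\dots,k_r$ and labels $\alpha_1,\dots,\alpha_r$. Suppose the marked cycle has length $i+1$ and label $\alpha_0$. Set
$$\Gamma\bigl((\alpha_1\otimes\cdots\otimes\alpha_r\otimes\alpha_0)\,\sigma\bigr)=\frac1{n!}\,v^i\,a_{k_1}(\alpha_1)\cdots a_{k_r}(\alpha_r)\,\alpha_0.\tag{6}$$

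This map preserves degree and is invariant under $\mathfrak S_n$. The $\mathfrak S_n$-orbits in $\mathfrak S_{n+1}$ are the types. The stabilizer of $\sigma$ acts on the unmarked cycles through all permutations of cycles of equal length. So $\Gamma$ identifies the coinvariants with the weight $n$ part of $\mathbb B[v]$. In characteristic zero it is therefore bijective on invariants.

In the same way, define $\Phi_m:A\{\mathfrak S_m\}^{\mathfrak S_m}\to H^*(S^{[m]})$ by sending a labelled permutation to $\frac1{m!}\prod_ja_{k_j}(\alpha_j)$, the product running over all its cycles. It is a linear bijection.

**Lemma 6.** *Let $X=\sum_{j\le n}(j\ \ n+1)\in A\{\mathfrak S_{n+1}\}$, with all labels $1$. Then:*

*(i) $\Gamma(Xy)=\Gamma(yX)=-(L-Kv\partial_v)\,\Gamma(y)$ for all $y$.*

*(ii) $\Gamma=f^*\circ(\Phi_n\otimes1)$ on $A\{\mathfrak S_n\}^{\mathfrak S_n}\otimes A$.*

*(iii) $\Gamma(y)=g^*(\Phi_{n+1}(y)\otimes1)$ for $\mathfrak S_{n+1}$-invariant $y$.*

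*Proof.* (i) Let $y$ be the labelled permutation in (6). As $j$ runs through the $i$ other points of the marked cycle, $(j\ \ n+1)$ cuts off an unmarked cycle of each length $k=1,\dots,i$ exactly once. The new labels are $-\sum\delta'\otimes\delta''\alpha_0$. These terms contribute $-\sum_kD^kq_k\Gamma(y)$.

An unmarked cycle of length $k$ and label $\alpha$ contains $k$ values of $j$. Each joins it to the marked cycle, which replaces $a_k(\alpha)$ by $v^k\alpha$. These terms contribute $-\sum_kv^kq_{-k}\Gamma(y)$. The count is the same for left and right multiplication.

(ii) This is the case $i=0$ of (6).

(iii) By linearity, let $y$ be the $\mathfrak S_{n+1}$-average of one labelled permutation. A given cycle, of length $k$ and label $\alpha$, is the marked cycle in a fraction $k/(n+1)$ of the terms. In those terms it contributes $v^{k-1}\alpha$ instead of $a_k(\alpha)$. Thus $\Gamma(y)=-\sum_kv^{k-1}q_{-k}\Phi_{n+1}(y)$, and (4′) applies. ∎

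**The case $K=0$.** We prove by induction on $n$ that $\Phi_n$ and $\Gamma$ are multiplicative on invariants. For $\Phi_0$ this is trivial.

Suppose that $\Phi_n$ is multiplicative. By (i) and the injectivity of $\Gamma$ on invariants, $X$ is central in $A\{\mathfrak S_{n+1}\}^{\mathfrak S_n}$. By (i), (ii) and Theorem 2,
$$\Gamma\bigl((-X)^jy\bigr)=\zeta^j\cup f^*(\Phi_n\otimes1)(y)\qquad\text{for }y\in A\{\mathfrak S_n\}^{\mathfrak S_n}\otimes A.\tag{7}$$
The right sides span $H^*(N_n)$ by Theorem 2. Hence the elements $(-X)^jy$ span the invariants. Formula (7) shows that $\Gamma$ is multiplicative on these elements, so $\Gamma$ is a ring isomorphism.

The map $N_n\to S^{[n+1]}$ is proper and generically finite of degree $n+1$. Its pullback is therefore an injective ring homomorphism. By (iii), $\Phi_{n+1}$ is multiplicative, which completes the induction.

**The case $K\ne0$.** Let $n\ge1$. We have $\Gamma(1)=a_1^n/n!=1$. By (2), $\zeta=-v\cdot1_{Y_{n-1}}$, so $v\partial_v\zeta=\zeta$ and $K\zeta\neq0$. Lemma 6(i) gives $\Gamma(X)=-\zeta$ and
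$$\Gamma(X^2)=\zeta\cup\zeta-K\zeta\ne\Gamma(X)\cup\Gamma(X).$$
So $\Gamma$ is not multiplicative. ∎

The induction does not use the multiplicative theorems of [LS2] and [Va] for $S^{[n]}$. It recovers them as the statements about $\Phi_n$.

## 5. Proof of Theorem 1

**Lemma 7.** *In case (E), the classes $\tau^if^*d_\nu$ with $i+|\nu|=n$ form a basis of $H_T^*(N_n;\mathbb Z)$ over $A=\mathbb Z[\varepsilon_1,\varepsilon_2]$.*

*Proof.* By (1), it suffices to show that the $d_\nu$, $\nu\vdash m$, form a basis of $B_m$. Their non-equivariant images form a $\mathbb Z$-basis of $H^*(S^{[m]};\mathbb Z)$ by [LS1]. Choose homogeneous lifts $d'_\nu\in B_m$ of these images. By (F4), the lifts form an $A$-basis.

The coefficient of $d_\rho$ in a class $b\in B_m$ is $(-1)^{\ell(\rho)}q_{-\rho_1}q_{-\rho_2}\cdots b$. It lies in $B_0=A$, because each $q_{-k}$ is given by an integral correspondence with proper projections.

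So the matrix expressing the $d'_\nu$ in the $d_\rho$ has homogeneous entries in $A$, and it is the identity modulo $(\varepsilon_1,\varepsilon_2)$. Ordered by degree it is unitriangular, hence invertible over $A$. ∎

**Part (a).** Section 4 gives a ring isomorphism $\Gamma:R_n\otimes\mathbb Q\to H^*_{\mathbb T}(N_n;\mathbb Q)$. Since $C_{i,\nu}$ has $n!/z_\nu$ terms,
$$\Gamma\bigl((-t)^{n-\ell(\nu)}C_{i,\nu}\bigr)=\tau^if^*d_\nu .$$
By Lemma 7, $\Gamma$ matches the two $\mathbb Z[t]$-bases. Reducing modulo $t$ gives the statement about ordinary cohomology.

**Parts (b) and (c).** Li and Qin define their vacuum and their Heisenberg operators using the class $-t$ of a coordinate axis. By [LQ2, Prop. 3.7(i)], their operators commute with pullback from $S^{[m]}$. Thus
$$b_{i,\nu}=(-t)^{\ell(\nu)+1}z_\nu\,\tau^if^*d_\nu=\Gamma\bigl((-t)^{n+1}z_\nu C_{i,\nu}\bigr).\tag{8}$$
Dividing by $t^{n+1}$ proves (c).

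For (b) we locate the fixed points. Let $X_j=\sum_{i<j}(i\ j)$ be the Jucys–Murphy elements of the ordinary group ring. We use two standard facts [OV]:

- The products $e_\lambda e_\mu$, $\lambda\subset\mu$, form a basis of orthogonal idempotents of $\mathbb Q[\mathfrak S_{n+1}]^{\mathfrak S_n}$.
- A symmetric polynomial in $X_1,\dots,X_m$ acts on the irreducible representation indexed by $\lambda\vdash m$ through its value at the contents of $\lambda$.

By (7), $\zeta=\Gamma(tX_{n+1})$. On $N_n$ there is an exact sequence of tautological bundles
$$0\to\mathcal L\to\mathcal O^{[n+1]}\to\mathcal O^{[n]}\to0.$$
Lemma 6(ii),(iii) and induction then give
$$c(\mathcal O^{[m]})=\Phi_m\Bigl(\prod_{j\le m}(1+tX_j)\Bigr).$$
At the fixed point $\xi_\lambda\in S^{[m]}$, the Chern roots of $\mathcal O^{[m]}$ are $t$ times the contents of $\lambda$. A partition is determined by its multiset of contents. Apply this for $m=n$ and $m=n+1$. After inverting $t$, it shows that $\Gamma(e_\lambda e_\mu)$ is the idempotent supported at $\xi_{\lambda,\mu}$. Hence $[\xi_{\lambda,\mu}]=c\,\Gamma(e_\lambda e_\mu)$ for some $c\in\mathbb Q[t]$.

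To find $c$, note that $f_*=\operatorname{ct}$ corresponds to deleting the permutations that move $n+1$. This operation is $\mathbb Q[\mathfrak S_n]$-bilinear, so it sends $e_\lambda e_\mu$ to a multiple of $e_\lambda$. The coefficients of the identity in $e_\lambda e_\mu$ and in $e_\lambda$ are $n!/(h(\lambda)h(\mu))$ and $n!/h(\lambda)^2$. The multiple is therefore $h(\lambda)/h(\mu)$.

On the other hand, $f_*[\xi_{\lambda,\mu}]=[(\xi_\lambda,0)]$. The tangent Euler class of $Y_n$ at this point is $(-1)^{n+1}h(\lambda)^2t^{2n+2}$ [LQ2, §2.6]. So $c=(-1)^{n+1}h(\lambda)h(\mu)t^{2n+2}$, that is,
$$[\lambda,\mu]=\Gamma\bigl((-t)^{n+1}h(\lambda)h(\mu)\,e_\lambda e_\mu\bigr).\tag{9}$$

Finally, taking traces on the $\lambda$-isotypic part of the representation $\mu$ gives the first identity below, and Fourier inversion on $\mathfrak S_{n+1}$ gives the second:
$$z_\nu C_{i,\nu}=\sum_{\lambda\subset\mu}h(\lambda)\,\gamma^{\lambda,\mu}_{i,\nu}\,e_\lambda e_\mu,\qquad h(\mu)\,e_\lambda e_\mu=\sum_{i,\nu}\gamma^{\lambda,\mu}_{i,\nu}\,C_{i,\nu}.$$
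The second uses that $\sigma$ and $\sigma^{-1}$ have the same type. Substituting these into (8) and (9) proves (b). ∎

**Example.** Take $n=2$, $P=(12)$ and $X=(13)+(23)$. In the associated graded ring, $P^2=0$, and both $X^2$ and $PX$ equal the sum of the two 3-cycles. So
$$H^*\bigl((\mathbb C^2)^{[2,3]};\mathbb Z\bigr)=\mathbb Z[P,X]/(P^2,\ X^2-PX).$$

## 6. The full torus

*Proof of Theorem 4.* The class of $\xi_\lambda$ in $S^{[n]}$ is $j_\lambda$ [LQW, Na2]; see [Mo, (2.8)] for the normalization. Put $y=[\xi_{\lambda,\mu}]/(\varepsilon_1\varepsilon_2)$. The fibre of $\mathcal L$ at $\xi_{\lambda,\mu}$ has weight $w$, and $f_*[\xi_{\lambda,\mu}]=\varepsilon_1\varepsilon_2j_\lambda$. By Theorem 2,
$$Ly=wy,\qquad\operatorname{ct}y=j_\lambda.\tag{10}$$

Now let $y$ be any solution of (10) of weight $n$. Put $\partial=\partial/\partial V_1$ and $y_k=\partial^ky/k!$. We have $[\partial,L]=D$ and $[\partial,D]=0$. Applying $\partial^{k+1}/(k+1)!$ to $Ly=wy$ gives $Ly_{k+1}+Dy_k=wy_{k+1}$. Since $y_k=\operatorname{ct}y_k+vDy_k$, we get
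$$y_k=\frac{\partial^kj_\lambda}{k!}+v(w-L)\,y_{k+1}.\tag{11}$$
As $y_{n+1}=0$, iteration gives $y=\psi_{\lambda,\mu}$. This proves the formula for $[\xi_{\lambda,\mu}]$ and the uniqueness statement.

The restriction of a class to $\xi_{\lambda,\mu}$ is its integral against $[\xi_{\lambda,\mu}]$. For the integration pairings, the transposes of $\tau$, $f^*$ and $q_k$ are $-D$, $\operatorname{ct}$ and $(-1)^kq_{-k}$. Also
$$\varepsilon_1\varepsilon_2\,v^jV_\rho=\tau^jf^*q_{\rho_1}q_{\rho_2}\cdots[0],$$
where $[0]\in B_0$ is the class of the origin. Hence, for $j+|\rho|=n$,
$$\int_{N_n}v^id_\nu\cup\varepsilon_1\varepsilon_2v^jV_\rho=(-1)^n\,q_{-\rho_1}q_{-\rho_2}\cdots\operatorname{ct}D^j(v^id_\nu)=(-1)^{n-\ell(\nu)}\delta_{ij}\delta_{\nu\rho}.$$
This gives the restriction formula. The class $\tau^if^*d_\nu$ is integral by Lemma 7, so its restriction lies in $\mathbb Z[\varepsilon_1,\varepsilon_2]$. ∎

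The recursion (11) also extends Lassalle's positivity conjecture, proved by Ben Dali and Dołęga, to these coefficients.

Set $(\varepsilon_1,\varepsilon_2)=(1+\beta,-1)$, so that $V_k=p_k$ and $j_\lambda=J_\lambda^{(1+\beta)}$. As for Jack characters, extend $\theta_{i,\nu}$ to all pairs $(i,\nu)$ by
$$\psi_{\lambda,\mu}\big|_{p_1\to p_1+1}=\sum_{i,\nu}\theta_{i,\nu}(\lambda,\mu)\,v^ip_\nu .$$

Let $\lambda$ have $r_a$ rows of length $s_a$ for $1\le a\le m$, where $s_1>\dots>s_m>s_{m+1}=0$. Fix $j\le m+1$, and obtain $\mu$ by adding a box to the first row of length $s_j$. Let $\mathcal P$ be the semiring of polynomials in $\beta,r_1,\dots,r_m,-s_1,\dots,-s_m$ with nonnegative integer coefficients.

**Corollary 8.** *For fixed $m,j,i,\nu$, the function $(-1)^{i+|\nu|}z_\nu\,\theta_{i,\nu}(\lambda,\mu)$ is given by a polynomial in $\mathcal P$.*

*Proof.* The coefficients $\theta_{0,\nu}$ are the Jack characters, and the case $i=0$ is the theorem of [BD].

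Let $\Psi_d$ be $(-1)^d$ times the weight $d$ part of $\psi_{\lambda,\mu}|_{p_1\to p_1+1}=\sum_ky_k$. By (10) and (11), for every $d\ge1$,
$$\Psi_d=\operatorname{ct}\Psi_d+v(L-w)\Psi_{d-1}.$$
Here
$$-w=(1+\beta)(-s_j)+r_1+\dots+r_{j-1}\in\mathcal P,$$
and
$$L=\beta\,v\partial_v+\sum_{k\ge1}\Bigl((1+\beta)\,k\,v^k\frac{\partial}{\partial p_k}+p_kD^k\Bigr).$$
In the basis $v^ip_\nu/z_\nu$, the matrix entries of $L$ lie in $\mathbb N[\beta]$. By the case $i=0$, the coordinates of $\operatorname{ct}\Psi_d$ in this basis lie in $\mathcal P$. Induction on $d$, starting from $\Psi_0=1$, finishes the proof. ∎

## References

- [BD] H. Ben Dali, M. Dołęga, *Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture*, arXiv:2305.07966.
- [BO] M. Bechtloff Weising, D. Orr, *Stable-limit partially symmetric Macdonald functions and parabolic flag Hilbert schemes*, arXiv:2410.13642.
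- [CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- [CGM] E. Carlsson, E. Gorsky, A. Mellit, *The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes*, Math. Ann. 376 (2020).
- [Ch] J. Cheah, *Cellular decompositions for nested Hilbert schemes of points*, Pacific J. Math. 183 (1998).
- [dCM] M. de Cataldo, L. Migliorini, *The Chow motive of semismall resolutions*, arXiv:math/0204067.
- [EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).
- [ES] G. Ellingsrud, S. A. Strømme, *An intersection number for the punctual Hilbert scheme of a surface*, Trans. Amer. Math. Soc. 350 (1998).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [Ji] Q. Jiang, *On the Chow theory of projectivizations*, arXiv:1910.06730.
- [Le] M. Lehn, *Chern classes of tautological sheaves on Hilbert schemes of points on surfaces*, Invent. Math. 136 (1999).
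- [LQ1] W.-P. Li, Z. Qin, *Incidence Hilbert schemes and infinite dimensional Lie algebras*, arXiv:math/0606504.
- [LQ2] W.-P. Li, Z. Qin, *Equivariant cohomology of incidence Hilbert schemes and loop algebras*, arXiv:0802.1673.
- [LQW] W.-P. Li, Z. Qin, W. Wang, *The cohomology rings of Hilbert schemes via Jack polynomials*, CRM Proc. Lecture Notes 38 (2004).
- [LS1] M. Lehn, C. Sorger, *Symmetric groups and the cup product on the cohomology of Hilbert schemes*, arXiv:math/0009131.
- [LS2] M. Lehn, C. Sorger, *The cup product of Hilbert schemes for K3 surfaces*, Invent. Math. 152 (2003).
- [LSh] W.-P. Li, Z. Shi, *The canonical class and Chern character operators on Hilbert schemes of points*, arXiv:2610.14491.
- [Mi] R. Mickler, *Nazarov–Sklyanin Lax operators at higher rank*, arXiv:2611.20373.
- [MM] R. Mickler, A. Moll, *Spectral theory of the Nazarov–Sklyanin Lax operator*, SIGMA 19 (2023), 063.
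- [MN] D. Maulik, A. Neguț, *Lehn's formula in Chow and conjectures of Beauville and Voisin*, J. Inst. Math. Jussieu 21 (2022).
- [Mo] S. Mozgovoy, *Refined b-conjecture, Hurwitz theory and Hilbert schemes*, arXiv:2612.06115.
- [Na1] H. Nakajima, *Heisenberg algebra and Hilbert schemes of points on projective surfaces*, Ann. of Math. 145 (1997).
- [Na2] H. Nakajima, *More lectures on Hilbert schemes of points on surfaces*, arXiv:1401.6782.
- [Ne] A. Neguț, *Hecke correspondences for smooth moduli spaces of sheaves*, Publ. Math. IHÉS 135 (2022).
- [NS] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013), 078.
- [OV] A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996).
- [St] E. Strahov, *Generalized characters of the symmetric group*, Adv. Math. 212 (2007).
- [Va] E. Vasserot, *Sur l'anneau de cohomologie du schéma de Hilbert de $\mathbb C^2$*, C. R. Acad. Sci. Paris 332 (2001).
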